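# A short proof of the Caroccia–Cristoferi theorem on Γ-limits of density-weighted energies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caroccia and Cristoferi identified the Γ-limit of the functionals $\int\psi(d\mu/dF_n^\phi)\,dF_n^\phi$, where $F_n^\phi$ are the energy measures of a Γ-convergent sequence. Their recovery sequence is built by four successive approximations. We replace these by one construction: in each cell of a grid, add one Dirac mass to the energy measure, then cut the cell into finitely many pieces. Singular parts, convexification and subadditivity are handled together. The proof uses only textbook measure theory and supporting lines of convex functions of one variable.

## 1. The theorem

Let $\Omega\subset\mathbb R^d$ be bounded and open, and let $\mathcal M^+$ be the set of finite nonnegative Borel measures on $\Omega$. Weak* convergence is tested against $C_0(\Omega)$. *Narrow* convergence means weak* convergence together with convergence of the total masses.

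Let $F(\phi;A)$ and $F_n(\phi;A)$ be $[0,\infty]$-valued functionals of $\phi\in L^1(\Omega)$ and open $A\subset\Omega$. Put $X=\{\phi:F(\phi;\Omega)<\infty\}$. The hypotheses are those of [1, Definitions 3.1 and 3.4]; we use the numbering of the arXiv version.

- **(Ad1)** $F(\cdot;A)$ is lower semicontinuous with respect to convergence in $L^1(A)$.
- **(Ad2)** For $\phi\in X$, $F(\phi;\cdot)$ is the restriction of a measure $F^\phi\in\mathcal M^+$.
- **(Ad3)** Let $\phi\in X$, $F(\phi;A)=0$, $\varepsilon>0$, and let $U\Subset A$ be open and nonempty. Then some $\bar\phi\in X$ equals $\phi$ outside $U$ and satisfies $\|\bar\phi-\phi\|_1\le\varepsilon$, $F^{\bar\phi}(\partial U)=0$ and $0<F^{\bar\phi}(A)=F^{\bar\phi}(U)<\varepsilon$.
- **(Ad4)** For $\phi\in X$ and $1\le f\in L^1(F^\phi)$, there are $\phi_k\in X$ with $\phi_k\to\phi$ in $L^1$ and $F^{\phi_k}\to fF^\phi$ narrowly.
- **(GA1)** If $\phi_n\to\phi$ in $L^1(\Omega)$, then $F(\phi;A)\le\liminf_nF_n(\phi_n;A)$ for every open $A$.
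- **(GA2)** If $F_n(\phi;\Omega)<\infty$, then $F_n(\phi;\cdot)$ is the restriction of a measure $F_n^\phi\in\mathcal M^+$.
- **(GA3)** For $\phi\in X$, there are $\phi_n\in X$ with $\phi_n\to\phi$ in $L^1$ such that the measures $F_n^{\phi_n}$ are nonatomic and converge narrowly to $F^\phi$.

Let $\psi:[0,\infty)\to(0,\infty)$ be Borel with $\inf\psi>0$. Let $g$ be the supremum of all convex subadditive functions below $\psi$. Then $g$ is convex and subadditive, and $0\le g\le\psi$. Set
$$\psi^{cs}(t)=g(t)\quad(t>0),\qquad \psi^{cs}(0)=g(0+),\qquad \Theta=\lim_{t\to\infty}g(t)/t .$$
Define
$$G_n(\phi,\mu)=\int_\Omega\psi(u)\,dF_n^\phi\qquad\text{if }F_n(\phi;\Omega)<\infty\text{ and }\mu=uF_n^\phi,$$
$$G(\phi,\mu)=\int_\Omega\psi^{cs}(u)\,dF^\phi+\Theta\,\mu^\perp(\Omega)\qquad\text{if }\phi\in X.$$
In the second line, $\mu=uF^\phi+\mu^\perp$ is the Lebesgue decomposition. Both functionals are $+\infty$ elsewhere on $L^1(\Omega)\times\mathcal M^+$.

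**Theorem** ([1, Theorem 3.8]). *$G_n$ Γ-converges to $G$ for the $L^1\times w^*$ convergence. More precisely:*

1. *If $\phi_n\to\phi$ in $L^1$ and $\mu_n\overset*\rightharpoonup\mu$, then $G(\phi,\mu)\le\liminf_nG_n(\phi_n,\mu_n)$.*
2. *For every $(\phi,\mu)\in X\times\mathcal M^+$ there are $(\phi_n,\mu_n)\in X\times\mathcal M^+$ with $\phi_n\to\phi$ in $L^1$, $\mu_n\to\mu$ narrowly, and $\limsup_nG_n(\phi_n,\mu_n)\le G(\phi,\mu)$.*

### Three conventions

We have made explicit three points that the proof in [1] uses but its printed definitions do not spell out. Section 5 shows that the theorem is false if any one of them is dropped.

- In (Ad1), "$L^1$" means $L^1(A)$. Testing with constant sequences gives *locality*: $F(\phi;A)=F(\bar\phi;A)$ if $\phi=\bar\phi$ on $A$. This is the consequence drawn in [1, Remark 3.2], and it is all we use of (Ad1).
- In (Ad4), the total masses converge. Definition 3.1 of [1] writes only weak* convergence. Convergence of the masses is the case $E=\Omega$ of [1, (1.5)], and it is used in [1, Proposition 4.5].
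- The envelope is continuous at $0$, as it is in the representation [1, Lemma 2.5].

### Previous work and what is new

Buttazzo and Freddi [3] treated convex integrands and a prescribed convergent sequence of reference measures. Caroccia, Cristoferi and Dietrich [2] found the relaxation when $F$ is the perimeter and $\psi$ is convex and nondecreasing. The only proof of the general theorem that I know is the one in [1]. The later papers [4, 5] treat a planar graph model by related methods.

The upper bound in [1] has four stages, each with its own convergence proof:

1. remove $\mu^\perp$, using differentiation of measures (Proposition 4.2);
2. make the density piecewise constant (Proposition 4.4);
3. pass from $\psi^{cs}$ to the convex envelope, using a structure theorem from [2] (Proposition 4.5);
4. pass from the convex envelope to $\psi$, using a "Crumble Lemma" (Proposition 4.6 and Lemma 6.1).

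The proof below replaces all four stages by a single construction and uses none of these auxiliary results. It rests on two observations. First, the definition of $g$ directly gives a finite mixing formula (Lemma 1(b)). Second, Dirac masses can be added anywhere to the *energy measure* $F^\phi$ (Lemma 2).

Several ideas are borrowed. The description of the envelope by affine functions, and the idea of diluting the density by increasing the underlying energy, come from [2]. Grids, the use of (Ad3) on null balls, and the splitting of nonatomic measures appear in [1]. Proving lower semicontinuity through affine minorants is classical [6].

### Standard facts

Besides the Lebesgue decomposition and Fatou's lemma, we use the following; see [7, §1.12 and Chapter 8] and [8, §1.4].

- **(M1)** A bounded sequence in $\mathcal M^+$ has a weak* convergent subsequence. Total mass is weak* lower semicontinuous.
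- **(M2)** Narrow convergence is metrized by
$$D(\mu,\nu)=\sup\Big\{\int v\,d(\mu-\nu):|v|\le1,\ \operatorname{Lip}v\le1\Big\}.$$
If $\nu_n\to\nu$ narrowly, $Q\subset\Omega$ is Borel and $\nu(\Omega\cap\partial Q)=0$, then $\nu_n(Q)\to\nu(Q)$.
- **(M3)** (Sierpiński) If $\nu\in\mathcal M^+$ is nonatomic, every Borel set $Q$ can be partitioned into finitely many Borel sets with any prescribed nonnegative measures summing to $\nu(Q)$.

## 2. The envelope

Let
$$K=\{(a,b)\in\mathbb R\times[0,\infty):\ at+b\le\psi(t)\text{ for all }t\ge0\}.$$
Note that $(0,0)\in K$, and that $b\le\psi(0)$ and $a\le a+b\le\psi(1)$ on $K$.

**Lemma 1.**

(a) *$\psi^{cs}(t)=\sup_K(at+b)$ for all $t\ge0$, and $\Theta=\sup_Ka$.*

(b) *For all $\ell,m,\eta>0$ there are finitely many $w_i,t_i\ge0$ with*
$$\sum_iw_i\ge\ell,\qquad\sum_iw_it_i=m,\qquad\sum_iw_i\psi(t_i)\le\sup_K(am+b\ell)+\eta .$$

*Proof.* (a) For $(a,b)\in K$, the function $t\mapsto at+b$ is convex and subadditive, so it lies below $g$. Conversely, let $s\mapsto as+b$ be a supporting line of $g$ at $t>0$. Then
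$$2at+b\le g(2t)\le2g(t)=2at+2b,$$
so $b\ge0$ and $(a,b)\in K$. This proves the formula for $t>0$. In particular, for $(a,b)\in K$ and $t>0$,
$$at+b\le g(t)\le t\sup_Ka+\sup_Kb .$$
Letting $t\to0$ gives $g(0+)=\sup_Kb$. Dividing by $t$ and letting $t\to\infty$ gives $\Theta=\sup_Ka$.

(b) Using finite families $w_i,t_i\ge0$, define
$$h(t)=\inf\Big\{\sum_iw_i\psi(t_i):\ \sum_iw_i\ge1,\ \sum_iw_it_i=t\Big\}.$$
A one-term family shows that $0\le h\le\psi$. Concatenating two families shows that $h$ is subadditive. Concatenating them after multiplying their weights by $\theta$ and $1-\theta$ shows that $h$ is convex. Hence $h\le g$ by the definition of $g$, and (a) gives
$$\ell\,h(m/\ell)\le\sup_K(am+b\ell).$$
Take a family whose cost is within $\eta/\ell$ of $h(m/\ell)$, and multiply its weights by $\ell$. ∎

By (a), $\psi^{cs}(t)\le\psi(1)t+\psi(0)$ and $\Theta\le\psi(1)$. So $G$ is finite on $X\times\mathcal M^+$.

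## 3. Adding Dirac masses to the energy

Give $Z=X\times\mathcal M^+$ the metric $\|\phi-\bar\phi\|_1+D(\nu,\bar\nu)$.

**Lemma 2.** *Let $\phi\in X$ and $\nu=F^\phi+\sum_{j=1}^Nc_j\delta_{x_j}$, with $c_j\ge0$ and $x_j\in\Omega$. Then there are $\phi_n\in X$ with $\phi_n\to\phi$ in $L^1$ such that the measures $F_n^{\phi_n}$ are nonatomic and converge narrowly to $\nu$.*

*Proof.* Let $S$ be the closure in $Z$ of $S_0=\{(\phi,F^\phi):\phi\in X\}$. We first show that
$$(\phi,F^\phi+c\delta_x)\in S\qquad\text{for all }\phi\in X,\ x\in\Omega,\ c\ge0. \tag{1}$$

Let $B=B_\varepsilon(x)\subset\Omega$. There is $\bar\phi\in X$ with
$$\|\bar\phi-\phi\|_1\le\varepsilon,\qquad D(F^{\bar\phi},F^\phi)\le\varepsilon,\qquad F^{\bar\phi}(B)>0 .$$
Indeed, if $F^\phi(B)>0$, take $\bar\phi=\phi$. Otherwise apply (Ad3) with $A=B$ and $U=B_{\varepsilon/2}(x)$. By locality, $F^{\bar\phi}$ and $F^\phi$ agree on the open subsets of $\Omega\setminus\overline U$, hence on its Borel subsets. Their difference is therefore the restriction of $F^{\bar\phi}$ to $B$, whose mass lies in $(0,\varepsilon)$.

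Apply (Ad4) to $\bar\phi$ with $f=1+c\mathbf 1_B/F^{\bar\phi}(B)$. It gives $(\bar\phi,F^{\bar\phi}+c\pi)\in S$, where $\pi$ is a probability measure on $B$. Since $D(\pi,\delta_x)\le\varepsilon$, this point lies within $(2+c)\varepsilon$ of $(\phi,F^\phi+c\delta_x)$. Letting $\varepsilon\to0$ proves (1).

Adding $c\delta_x$ to the second coordinate is a continuous map of $Z$. By (1) it sends $S_0$ into $S$, so it sends $S$ into $S$. Applying $N$ such maps gives $(\phi,\nu)\in S$.

Finally, let $Z_n$ be the set of pairs $(\bar\phi,F_n^{\bar\phi})\in Z$ with $F_n^{\bar\phi}$ nonatomic. By (GA3), $\operatorname{dist}(z,Z_n)\to0$ for every $z\in S_0$. By the triangle inequality the same holds for every $z\in S$, and in particular for $z=(\phi,\nu)$. ∎

## 4. Proof of the theorem

### Lower bound

We may assume that $L=\liminf_nG_n(\phi_n,\mu_n)$ is finite. Pass to a subsequence along which the energies are finite and tend to $L$. Write $\nu_n=F_n^{\phi_n}$ and $\mu_n=u_n\nu_n$. Since $\inf\psi>0$, (GA1) gives $\phi\in X$; put $\lambda=F^\phi$. By (M1), we may also assume that $\psi(u_n)\nu_n\overset*\rightharpoonup\sigma$, with $\sigma(\Omega)\le L$.

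For $0\le v\in C_c(\Omega)$, (GA1) and Fatou's lemma give
$$\int v\,d\lambda=\int_0^\infty\lambda(\{v>r\})\,dr\le\liminf_n\int v\,d\nu_n .$$
Fix $(a,b)\in K$. Test the inequality $\psi(u_n)\nu_n\ge a\mu_n+b\nu_n$ against $v$ and let $n\to\infty$. Since $b\ge0$, we obtain
$$\sigma\ge a\mu+b\lambda .$$
In terms of the Lebesgue decompositions $\sigma=s\lambda+\sigma^\perp$ and $\mu=u\lambda+\mu^\perp$, this says that
$$s\ge au+b\quad\lambda\text{-a.e.},\qquad\sigma^\perp\ge a\mu^\perp .$$
Take the supremum over a countable dense subset of $K$. By Lemma 1(a), $s\ge\psi^{cs}(u)$ holds $\lambda$-a.e., and $\sigma^\perp\ge\Theta\mu^\perp$. Thus $G(\phi,\mu)\le\sigma(\Omega)\le L$.

### Upper bound

Fix $(\phi,\mu)\in Z$. Write $\lambda=F^\phi$ and $\mu=u\lambda+\mu^\perp$, and put $\gamma=\psi^{cs}(u)\lambda+\Theta\mu^\perp$. Then $\gamma(\Omega)=G(\phi,\mu)$, and Lemma 1(a) gives
$$a\mu+b\lambda\le\gamma\qquad\text{for all }(a,b)\in K. \tag{2}$$

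Fix $\varepsilon\in(0,1)$. Choose a grid of half-open cubes of diameter less than $\varepsilon$ whose faces are $\lambda$-null. This is possible because only countably many parallel hyperplanes can carry mass. Call the nonempty intersections of the cubes with $\Omega$ *cells*. Since $\Omega$ is open, each cell $Q$ has an interior point $x_Q$. Let $N$ be the number of cells, and put $\eta=\varepsilon/N$.

For each cell, apply Lemma 1(b) with $\ell=\lambda(Q)+\eta$ and $m=\mu(Q)+\eta$. By (2) and the bound $a+b\le\psi(1)$, we obtain finitely many $w_{Q,i},t_{Q,i}\ge0$ with
$$w_Q:=\sum_iw_{Q,i}>\lambda(Q),\qquad\sum_iw_{Q,i}t_{Q,i}=\mu(Q)+\eta,$$
$$\sum_iw_{Q,i}\psi(t_{Q,i})\le\gamma(Q)+(\psi(1)+1)\eta .$$

Apply Lemma 2 to
$$\nu=\lambda+\sum_Q\big(w_Q-\lambda(Q)\big)\delta_{x_Q}.$$
It gives $\phi_n\to\phi$ such that the measures $\nu_n=F_n^{\phi_n}$ are nonatomic and converge narrowly to $\nu$. The cell boundaries are $\nu$-null, so $\nu_n(Q)\to\nu(Q)=w_Q$ by (M2).

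By (M3), cut each cell $Q$ into Borel pieces of $\nu_n$-measure $w_{Q,i}\,\nu_n(Q)/w_Q$. Let $u_n=t_{Q,i}$ on the $i$-th piece, and put $\mu_n=u_n\nu_n$. Then
$$\mu_n(Q)\to\mu(Q)+\eta,\qquad G_n(\phi_n,\mu_n)\to\sum_{Q,i}w_{Q,i}\psi(t_{Q,i})\le G(\phi,\mu)+(\psi(1)+1)\varepsilon. \tag{3}$$
Replacing a test function $v$ by the constant $v(x_Q)$ on each cell gives
$$D(\mu_n,\mu)\le\varepsilon\big(\mu_n(\Omega)+\mu(\Omega)\big)+\sum_Q|\mu_n(Q)-\mu(Q)|\ \longrightarrow\ \varepsilon\big(2\mu(\Omega)+\varepsilon\big)+\varepsilon. \tag{4}$$

To remove $\varepsilon$, define for $z\in Z$
$$e_n(z)=\operatorname{dist}\big(z,(\phi,\mu)\big)+\big(G_n(z)-G(\phi,\mu)\big)^+ .$$
By (3) and (4), $\limsup_n\inf_Ze_n\le(2\mu(\Omega)+\psi(1)+3)\varepsilon$ for every $\varepsilon\in(0,1)$. Hence $\inf_Ze_n\to0$, and any $z_n\in Z$ with $e_n(z_n)\le\inf_Ze_n+1/n$ form the required sequence. ∎

## 5. Complements

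Nothing in this section is used in the proof above.

### The applications need no wriggling construction

Hypotheses (Ad1), (Ad3) and (Ad4) entered only through (1). For the examples in [1], (Ad4) is verified by lengthy "wriggling" constructions. Property (1) can instead be checked directly.

Take balls $B_k\Subset\Omega\cap B_{1/k}(x)\setminus\{x\}$, so that $F^\phi(B_k)\to0$.

- For the weighted total variation or the $p$-Dirichlet energy, put $\phi_k=\phi+z_k$. Here $z_k\in C_c^\infty(B_k)$ is chosen with $|z_k|\le1$ and $F(z_k;\Omega)=c$; a multiple of a rapidly oscillating function will do.
- For the perimeter in dimension $d\ge2$, put $\phi_k=|\phi-\mathbf 1_{E_k}|$. Here $E_k\Subset B_k$ is a finite union of disjoint closed balls of total perimeter $c$.

In both cases $\phi_k\to\phi$, and the energy measure is unchanged outside $B_k$. The triangle inequality gives $F^{\phi_k}(B_k)\to c$. This proves (1).

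### The three conventions are necessary

**The value at zero.** Let $\psi(0)=2$ and $\psi=1$ on $(0,\infty)$. This function is convex and subadditive, so $g(0)=2$. Take $\phi$ with $F^\phi\ne0$, the sequence from (GA3), and $u_n=1/n$. Then $\mu_n\to0$ and the energies tend to $F^\phi(\Omega)<g(0)F^\phi(\Omega)$. So the lower bound fails if $g(0)$ replaces $g(0+)$.

The convention changes nothing when $\psi$ is lower semicontinuous at $0$. In that case, if $0\le b<\psi(0)$, then $(-b/r,b)\in K$ for small $r>0$. Hence $g(0+)=g(0)=\psi(0)$.

**Total mass in (Ad4).** Suppose that $F_n=F$ and that Γ-convergence holds for $\psi(t)=1+t^2$. We claim that the narrow form of (Ad4) follows.

We have $(2,0)\in K$, and $at+b\le t(a+b)\le2t$ on $K$ for $t\ge1$. Thus $\psi^{cs}(t)=2t$ for $t\ge1$. For $\mu=fF^\phi$ with $f\ge1$, this gives $G(\phi,\mu)=2\mu(\Omega)$. A weak* recovery sequence $\mu_n=u_nF^{\phi_n}$ therefore satisfies
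$$2\mu_n(\Omega)+\int(1-u_n)^2\,dF^{\phi_n}=G_n(\phi_n,\mu_n)\to2\mu(\Omega).$$
By (M1), $\mu_n(\Omega)\to\mu(\Omega)$ and the integral tends to $0$. The masses $F^{\phi_n}(\Omega)$ are bounded, so the Cauchy–Schwarz inequality gives $|F^{\phi_n}-\mu_n|(\Omega)\to0$. Hence $F^{\phi_n}\to fF^\phi$ narrowly, as claimed.

The weak* form of (Ad4) is strictly weaker. Let $\Omega=(0,1)$, and let $(q_j)_{j\ge1}$ list the nonnegative step functions with rational values and breakpoints, each infinitely often. For $P\subset\{1,2,\dots\}$, put
$$c_P=\sum_{j\in P}3^{-j},\qquad\rho_P=1+\sum_{j\in P}\big(q_j+j\mathbf 1_{(0,1/j)}\big).$$
Define $F(\phi;A)=\int_A\rho_P\,dx$ if $\phi=c_P$ a.e. on $A$, and $F(\phi;A)=\infty$ if there is no such $P$.

The map $P\mapsto c_P$ is a homeomorphism of $\{0,1\}^{\mathbb N}$ onto a compact set, so Fatou's lemma gives (Ad1). We have $X=\{c_P:P\text{ finite}\}$. Hypothesis (Ad2) holds, (Ad3) is vacuous, and $F_n=F$ satisfies (GA1)–(GA3).

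Given a finite $P$ and $f$, choose $j_k\to\infty$ with $q_{j_k}\to(f-1)\rho_P$ in $L^1$. Since $j\mathbf 1_{(0,1/j)}\,dx\overset*\rightharpoonup0$, the constants $\phi_k=c_{P\cup\{j_k\}}$ verify the weak* form of (Ad4). However, all total masses lie in $\{1\}\cup[2,\infty)$, so the narrow form fails for $\phi=0$ and $f=3/2$. By the claim, the conclusion of the theorem fails for this $F$.

**Locality.** Let $\Omega=(0,2)$ and $J=(1,2)$. Put $\kappa(\phi)=0$ if $\phi=0$ a.e. on $J$, and $\kappa(\phi)=1$ otherwise. Define
$$F_n(\phi;A)=F(\phi;A)=\int_A|\phi'|^2\,dx+\big(1+\kappa(\phi)\big)\,|A\cap(0,1)|,$$
where the integral is $\infty$ unless $\phi'\in L^2(A)$. This functional is lower semicontinuous in $L^1(\Omega)$ but is not local. It satisfies (Ad2) and (GA1)–(GA3). Open sets of zero energy lie in $J$, and adding a small bump there gives (Ad3).

For (Ad4), write $(f-1)F^\phi=r^2\,dx$ and put
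$$z_k(x)=\int_x^2r(s)\operatorname{sign}(\sin ks)\,ds.$$
Then $z_k\to0$ in $L^1$, $z_k'\rightharpoonup0$ in $L^2$, and $|z_k'|^2=r^2$. Also $\kappa(\phi+z_k)=\kappa(\phi)$ for large $k$, because $r=0$ on $J$ when $\kappa(\phi)=0$. Hence $F^{\phi+z_k}\to fF^\phi$ narrowly.

For $\psi\equiv1$ we have $G(0,\delta_{3/2})=1$. But any finite-energy sequence with $\mu_n\overset*\rightharpoonup\delta_{3/2}$ eventually has $F^{\phi_n}(J)>0$. Then $\kappa(\phi_n)=1$ and the energy is at least $2$, so the upper bound fails.
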